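\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\wt}[1]{\|#1\|_1}
\newcommand{\bu}{\bullet}
\newcommand{\hatpattern}{\left(\begin{smallmatrix}&\bu&\\ \bu&&\bu\end{smallmatrix}\right)}
\newcommand{\oneone}{\left(\begin{smallmatrix}\bu\\ \bu\end{smallmatrix}\right)}

\title{A Short Proof of the Upper Bound on\\ 0--1 Matrices Forbidding Product Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q$ be the Kronecker product of a $k\times k$ permutation matrix with the hat
$\hatpattern$. Its extremal function $\Ex(Q,n)$ bounds the cost of sorting
pattern-avoiding permutations with \textsc{GreedyFuture} or the \textsc{SmoothHeap}.
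Chalermsook, Pettie, and Yingchareonthawornchai~\cite{CPY24} proved that
\[
\Ex(Q,n)\le n\cdot\left(2^{O(k^2)}+O(\alpha(n))^{3k-2}\right)2^{\alpha(n)},
\]
where $\alpha$ is the inverse-Ackermann function. We give a short proof of this
theorem. One pigeonhole argument replaces their two-dimensional block decomposition,
and the recurrence shrinks to a doubling rule that mentions neither the pattern nor
the number of rows. In a separate section we refine the argument to lower
$2^{O(k^2)}$ to $2^{O(k)}$.
\end{abstract}

\section{Introduction}

Excluding a pattern makes a permutation easier to sort, as has been known since
Knuth's work on stacks~\cite{Knu68}. An $n$-permutation $S$ \emph{avoids} a
$k$-permutation $\pi$ if no subsequence of $S$ has the same relative order as $\pi$.

\paragraph{Optimal Sorting.}
Only exponentially many permutations avoid a fixed $\pi$~\cite{Kla00,MT04}, so
$O_k(n)$ comparisons suffice to sort them~\cite{Fre76}. Opler~\cite{Opl24} attained
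this bound in running time. Linear cost is also possible in a binary search tree,
both offline~\cite{BKO24} and, by recent work, online~\cite{DMWY26,CQW26}.

\paragraph{Sorting with Greedy.}
These results do not cover the \textsc{GreedyFuture} search tree~\cite{DHIKP09} or
the \textsc{SmoothHeap}~\cite{KS20}, which are analyzed through forbidden 0--1
matrices. Let $P$ be the permutation matrix of $\pi$, and let
\[
Q=P\otimes\hatpattern
\]
be the $2k\times 3k$ pattern that has a hat in place of each 1 of $P$. Chalermsook,
Goswami, Kozma, Mehlhorn, and Saranurak~\cite{CGKMS15} showed that
\textsc{GreedyFuture} sorts a $\pi$-avoiding $S$ at cost $O(\Ex(Q,n))$, where
$\Ex(Q,n)$ is the largest number of 1s in a $Q$-free $n\times n$ matrix. Kozma and
Saranurak~\cite{KS20} showed that the \textsc{SmoothHeap} has the same cost, up to
constants, on the inverse permutation. The best bound on $\Ex(Q,n)$ that we know of
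in the literature is the main theorem of~\cite{CPY24}.

\begin{theorem}[Chalermsook, Pettie, and Yingchareonthawornchai~\cite{CPY24}]
\label{thm:main}
For every $k\times k$ permutation matrix $P$,
\[
\Ex(Q,n)\le n\cdot\left(2^{O(k^2)}+O(\alpha(n))^{3k-2}\right)2^{\alpha(n)}
= n\cdot 2^{O(k^2)+(1+o(1))\alpha(n)}.
\]
\end{theorem}

They also showed that the factor $2^{\alpha(n)}$ is necessary once $\pi$ contains
$(3,1,2)$ or $(2,1,3)$.

\subsection{New Results}

\subsubsection{A Shorter Proof}

We prove Theorem~\ref{thm:main} with absolute constants in each $O(\cdot)$. The only
outside result we use is the linear bound for double permutation matrices
(Theorem~\ref{thm:double}), which~\cite{CPY24} also takes as given. Both proofs cut
the matrix into vertical slabs. Ours is shorter for three reasons.

\begin{description}
\item[Long pieces are rare.] In a $Q$-free $n\times m$ matrix, only $O_k(n+m)$
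intersections of a row with a slab hold three or more 1s, whatever the slab width
(Lemma~\ref{lem:long}). This replaces the grid of blocks in~\cite{CPY24}, together
with the choice of block height, the heavy and light blocks, and the three kinds of
light 1s.

\item[The pattern stays fixed.] The induction in~\cite{CPY24} runs over truncations
of $Q$, which need their own notion of containment. We track one integer, the
\emph{span} of the host matrix.

\item[The cost of a column may double.] In~\cite{CPY24} the coefficient of $m$ is
kept polynomial in the recursion depth, with a degree that depends on the
truncation. We let it double at each step. This is harmless on the Ackermann scale,
and it lets one inequality handle the coefficients of both $n$ and $m$. It also
removes the separate divide-and-conquer induction for the base case.
\end{description}

\subsubsection{A Better Dependence on $k$}

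With one more page of work, the same method gives a stronger bound.

\begin{theorem}\label{thm:better}
For every $k\times k$ permutation matrix $P$,
\[
\Ex(Q,n)\le n\cdot\left(2^{O(k)}+O(\alpha(n)/k)^{3k-2}\right)2^{\alpha(n)}.
\]
\end{theorem}

The reductions of~\cite{CGKMS15,KS20} turn this into a bound on sorting.

\begin{corollary}
For each fixed $\epsilon>0$, \textsc{GreedyFuture} and the \textsc{SmoothHeap} sort
any $\pi$-avoiding $n$-permutation at cost $n\cdot 2^{O(k)+(1+\epsilon)\alpha(n)}$.
\end{corollary}

\subsection{Relation to Earlier Techniques}

The division into local, first, middle, and last 1s comes from the theory of
Davenport--Schinzel sequences~\cite{HS86,ASS89,Niv10} and is also the starting point
of~\cite{CPY24}. The span measures the \emph{formations} of Klazar~\cite{Kla92} and
Nivasch~\cite{Niv10}, in the matrix form of Cibulka and Kyn\v{c}l~\cite{CK12}.
Trading the coefficient of $n$ against that of $m$ is standard; see,
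e.g.,~\cite{SS05}.

We borrow three further things from~\cite{CPY24}: the trimming argument in
Lemma~\ref{lem:span}(2), the shape of the coefficients $\mu_{i,t}$, and the idea of
turning a repeated column into a hat so as to apply Geneson's theorem~\cite{Gen09}.
There the last idea disposes of one residual class of 1s. Here it is applied at the
outset, to count pieces rather than 1s, and this is what makes the blocks
unnecessary.

\subsection{Organization}

Section~\ref{sect:prelim} fixes notation. Section~\ref{sect:upper} contains the whole
proof of Theorem~\ref{thm:main}. Section~\ref{sect:additional} is needed only for
Theorem~\ref{thm:better}, and Section~\ref{sect:conclusion} states an open problem.

\section{Preliminaries}\label{sect:prelim}

Rows are numbered from the bottom. The \emph{weight} $\wt{A}$ of a 0--1 matrix $A$
counts its 1s. We call $A$ \emph{$X$-free} if no submatrix of $A$ with the dimensions
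of $X$ has a 1 wherever $X$ does. The largest weight of an $X$-free matrix with $n$
rows and $m$ columns is $\Ex(X,n,m)$. Throughout, $P$ is a fixed $k\times k$
permutation matrix and
\[
Q=P\otimes\hatpattern,\qquad D=P\otimes\oneone.
\]
To \emph{contract} consecutive columns or rows is to replace them by their entrywise
OR. Each column of $Q$ has a single 1, so a copy of $Q$ found after contracting
columns lifts to a copy in the original matrix. Thus contracting columns preserves
$Q$-freeness. Likewise, contracting rows preserves $D$-freeness.

\begin{theorem}[Geneson~\cite{Gen09}, Geneson and Tian~\cite{GT17},
extending~\cite{MT04,Fox13}]\label{thm:double}
There is a positive integer $C=2^{O(k)}$ such that $\Ex(D,n,m)\le C(n+m)$ for all
$n$ and $m$.\footnote{This is the form quoted in~\cite[Theorem 2.1]{CPY24}.
In~\cite{GT17} the bound is stated for $\limsup_n \Ex(D,n,n)/n$. It extends to all
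$n$ by superadditivity~\cite{PT06} and to rectangles by padding with 0s.}
\end{theorem}

\section{The Upper Bound}\label{sect:upper}

\subsection{Establishing the Recurrence}

A row \emph{meets} a set of columns if it has a 1 in one of them.

\begin{definition}
The \emph{span} of $A$ is the largest $t$ for which there are $2k$ rows and $t$
disjoint intervals of columns such that each of these rows meets each of these
intervals. It is 0 if $A$ has fewer than $2k$ non-zero rows.
\end{definition}

Taking a submatrix or contracting columns cannot increase the span.

\begin{lemma}\label{lem:span}
Let $A$ be an $n\times m$ matrix.
\begin{enumerate}
\item If $A$ is $Q$-free, its span is at most $3k-1$.
\item If its span is at most $2$, then $\wt{A}\le 2k(n+m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Part 1.} If $2k$ rows all meet $3k$ disjoint intervals, we embed $Q$ in
these rows by taking the single 1 of its $c$th column from the $c$th interval.
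\underline{Part 2.} Erase the leftmost and rightmost 1 of every row. If a column $c$
retained $2k$ 1s, their rows in $A$ would all meet $[1,c-1]$, $\{c\}$, and
$[c+1,m]$. Hence $\wt{A}\le 2n+(2k-1)m$.
\end{proof}

When $m=Bq$, we divide the columns into $q$ \emph{slabs} of $B$ consecutive columns.
A \emph{piece} is a non-zero intersection of a row with a slab. It is \emph{long} if
it has at least three 1s, and \emph{short} otherwise.

\begin{lemma}\label{lem:long}
A $Q$-free $n\times m$ matrix has at most $(C+1)(n+m)$ long pieces.
\end{lemma}

\begin{proof}
In each slab, number the long pieces $1,2,\ldots$ from the bottom and \emph{mark}
those whose number is a multiple of $B$. Let $M$ be the $n\times q$ matrix of marks.

Suppose a slab has marks in rows $r<r'$. It has more than $B$ long pieces in rows
$r,\ldots,r'$, so two of them have their second 1 in the same column. The second 1
of the upper piece and the first and third 1s of the lower piece form a hat, inside
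this slab and these rows. Hence a copy of $D$ in $M$ would give a copy of $Q$, and
$M$ is $D$-free.

The first $B-1$ rows of $M$ are zero, and marks in one slab are at least $B$ rows
apart. Dropping those rows and contracting the rest in groups of $B$ therefore loses
no marks, and leaves $\lfloor n/B\rfloor$ rows. By Theorem~\ref{thm:double},
$\wt{M}\le C(n/B+q)$. The number of long pieces is at most
$B(\wt{M}+q)\le C(n+m)+m$.
\end{proof}

For $i\ge0$ and $t\ge1$, put
\[
\mu_{i,t}=2k\cdot 2^i(C+3i)^{t-1}.
\]
These numbers are at least $2k$, and for $i\ge1$ and $t\ge3$ they satisfy
\begin{equation}\label{eqn:mu}
2\mu_{i,t-1}+(C+2)\mu_{i,t-2}+2\mu_{i-1,t}\le\mu_{i,t}.
\end{equation}
Indeed, with $x=C+3i$, the left side divided by the right is
$\frac2x+\frac{C+2}{x^2}+(1-\frac3x)^{t-1}\le\frac2x+\frac1x+1-\frac3x=1$.

\begin{definition}\label{def:K}
Let $K_i(m)$ be the least $K\in[1,\infty]$ such that, for all $n$ and all $t\ge1$,
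every $Q$-free $n\times m$ matrix $A$ of span at most $t$ satisfies
\[
\wt{A}\le\mu_{i,t}(n+Km).
\]
\end{definition}

Lemma~\ref{lem:span}(2) gives $K_i(1)=K_i(2)=1$. The next lemma is the entire
recurrence.

\begin{lemma}\label{lem:doubling}
If $i\ge1$ and $K_{i-1}(q)\le B$, then $K_i(Bq)\le 2K_i(B)$.
\end{lemma}

\begin{proof}
Write $m=Bq$ and $K=K_i(B)$, and let $A$ be a $Q$-free $n\times m$ matrix of span at
most $t$. By Lemma~\ref{lem:span}(2) we may assume $t\ge3$. Summing
Definition~\ref{def:K} over the $q$ slabs gives the following rule, for any $s\ge1$.
\begin{quote}
If a set of $N$ pieces forms a matrix of span at most $s$ within each slab, then its
weight is at most $\mu_{i,s}(N+Km)$.
\end{quote}

A row is \emph{local} if it has one piece and \emph{global} if it has more. Let
$n^*$ be the number of global rows. Each has a \emph{first} piece, a \emph{last}
piece, and possibly \emph{middle} pieces between them. The first pieces in a slab
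have span at most $t-1$, because their rows all meet one more interval, namely the
columns to the right of the slab. Similarly, the last pieces in a slab have span at
most $t-1$, and the middle pieces have span at most $t-2$.

By Lemma~\ref{lem:long}, applied to the global rows, there are at most
$(C+1)(n^*+m)$ long middle pieces. To count the short ones, keep the global rows and
contract every slab. The result is a $Q$-free $n^*\times q$ matrix of span at most
$t$, with a 1 for each piece of a global row. Since $K_{i-1}(q)\le B$, it has at most
$\mu_{i-1,t}(n^*+m)$ 1s. Altogether,
\begin{align*}
\wt{A}&\le\mu_{i,t}(n-n^*+Km)&&\text{local}\\
&\quad+2\mu_{i,t-1}(n^*+Km)&&\text{first and last}\\
&\quad+\mu_{i,t-2}\big((C+1)(n^*+m)+Km\big)&&\text{long middle}\\
&\quad+2\mu_{i-1,t}(n^*+m).&&\text{short middle}
\end{align*}
By~(\ref{eqn:mu}) and $K\ge1$, the last three lines sum to at most
$\mu_{i,t}(n^*+Km)$. Thus $\wt{A}\le\mu_{i,t}(n+2Km)$.
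\end{proof}

\subsection{Analysis of the Recurrence}

Iterating Lemma~\ref{lem:doubling} produces an Ackermann function in the exponent.
Define
\[
b_{0,j}=b_{i,0}=1,\qquad b_{i,j}=w+b_{i-1,w}\ \text{ with } w=b_{i,j-1}
\quad(i,j\ge1).
\]

\begin{lemma}\label{lem:solve}
$K_i(2^\ell)\le2^j$ for every integer $0\le\ell\le b_{i,j}$.
\end{lemma}

\begin{proof}
Use lexicographic induction on $(i,j)$. If $i=0$ or $j=0$, then $\ell\le1$ and
$K_i(2^\ell)=1$. Otherwise let $w=b_{i,j-1}$. The case $\ell\le w$ is covered by
$(i,j-1)$. If $\ell>w$, take $B=2^w$ and $q=2^{\ell-w}$. Since
$\ell-w\le b_{i-1,w}$, induction gives $K_{i-1}(q)\le2^w=B$ and $K_i(B)\le2^{j-1}$.
Now apply Lemma~\ref{lem:doubling}.
\end{proof}

It remains to match $b$ with the definition of $\alpha$ in~\cite{CPY24}, which is
$\alpha(n)=\min\{i\ge1: a_{i,3}\ge n\}$ for
\[
a_{1,j}=2^j,\qquad a_{i,1}=2,\qquad a_{i,j}=w\cdot a_{i-1,w}\ \text{ with }
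w=a_{i,j-1}\quad(i,j\ge2).
\]

\begin{lemma}\label{lem:ack}
$b_{i+1,j}\ge2a_{i,j}-1$ for all $i,j\ge1$. In particular, $b_{\alpha(n)+1,3}\ge n$.
\end{lemma}

\begin{proof}
The cases $i=1$ and $j=1$ hold because $b_{2,j}=2^{j+1}-1$ and $b_{i+1,1}=i+2$.
Otherwise let $w=a_{i,j-1}$ and $v=b_{i+1,j-1}$, so $v\ge2w-1$ by induction. Raising
the second index of $a$ by one at least doubles its value, so
$a_{i-1,v}\ge2^{w-1}a_{i-1,w}\ge a_{i,j}$. By induction again,
$b_{i+1,j}\ge b_{i,v}\ge2a_{i-1,v}-1\ge2a_{i,j}-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be a $Q$-free $n\times n$ matrix and $\alpha=\alpha(n)$. Append zero columns
until there are $m=2^\ell<2n$ columns; the matrix stays $Q$-free. As $\ell\le n$,
Lemmas~\ref{lem:solve} and~\ref{lem:ack} give $K_{\alpha+1}(m)\le8$. By
Lemma~\ref{lem:span}(1),
\begin{align*}
\wt{A}\le17n\cdot\mu_{\alpha+1,3k-1}
&=68k\,(C+3+3\alpha)^{3k-2}\,2^\alpha n\\
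&\le\left((136(C+3))^{3k-2}+(408\alpha)^{3k-2}\right)2^\alpha n,
\end{align*}
using $68k\le68^{3k-2}$ and $(x+y)^d\le(2x)^d+(2y)^d$. Since $C=2^{O(k)}$, this is
the first form of the bound. The second follows from
$2k\log\alpha\le k^2+\log^2\alpha$.
\end{proof}

\section{An Additional Upper Bound}\label{sect:additional}

The term $2^{O(k^2)}$ arises because~(\ref{eqn:mu}) pays a factor of $C+2$ when the
span drops by two. To prove Theorem~\ref{thm:better}, we show that most long pieces
belong to groups of rows that meet the same intervals. The more intervals a group
meets, the further its span drops. Forming the groups is expensive in terms of $m$,
so we will first reduce the number of columns.

\subsection{Two More Facts about Long Pieces}

\begin{lemma}\label{lem:shrink}
Let $A$ be a $Q$-free $n\times m$ matrix with $2^h\mid m$, and obtain $A'$ by
contracting its slabs of width $2^h$. Then $\wt{A}\le2\wt{A'}+4Ch(n+m)$.
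\end{lemma}

\begin{proof}
Let $s_j$ be the sum of $\min\{2,\text{weight}\}$ over the pieces for slab width
$2^j$. Then $s_0=\wt{A}$ and $s_h\le2\wt{A'}$. Splitting a piece into its two halves
leaves its contribution unchanged if it is short, and adds at most 2 if it is long.
By Lemma~\ref{lem:long}, $s_{j-1}-s_j\le2(C+1)(n+m)\le4C(n+m)$.
\end{proof}

A \emph{strip} is an interval of rows, and a \emph{block} is the intersection of a
strip with a slab. The next decomposition is in the spirit of Guillemot and
Marx~\cite{GM14}.

\begin{lemma}\label{lem:strips}
Let $A$ be $Q$-free with $m=Bq$ columns. We can divide its rows into at most $2q$
strips, and call fewer than $2C$ blocks of each strip \emph{heavy}, so that at most
$4Cm$ long pieces lie outside heavy blocks.
\end{lemma}

\begin{proof}
Take the $D$-free matrix $M$ of marks from Lemma~\ref{lem:long}. Scan the rows
upward, closing the current strip as soon as it has marks in at least $2C$ slabs.
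Leftover rows form one more strip. If $N$ strips are closed, contracting them in $M$
gives $2CN\le C(N+q)$, so $N\le q$. Hence there are at most $2q$ strips and, by
Theorem~\ref{thm:double} again, at most $3Cq$ blocks with a mark.

Call a block heavy if it has at least two marks. One of them is below the top row of
its strip, so each strip has fewer than $2C$ heavy blocks. In each slab, cut the list
of long pieces after every mark, obtaining runs of at most $B$ pieces. If a run ends
in a mark that is not the lowest mark of its block, then it lies inside that block,
which is heavy. There are at most $3Cq+q\le4Cq$ other runs.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:better}}

Put $\Gamma=2^{8C}$ and, for $i\ge0$ and $t\ge1$,
\[
\nu_{i,t}=(17C^2+k)\,2^{i+t}\binom{i+t-1}{i}.
\]
Then $\nu_{i,t}\ge34C^2+2k$ and $\nu_{i,t+1}\ge2\nu_{i,t}$, and Pascal's rule gives
\begin{equation}\label{eqn:nu}
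2\nu_{i,t-1}+2\nu_{i-1,t}=\nu_{i,t}\qquad(i\ge1,\ t\ge2).
\end{equation}
Define $K'_i(m)$ as in Definition~\ref{def:K}, with $\nu$ in place of $\mu$.
Lemma~\ref{lem:shrink} with $h\in\{0,8C\}$ shows that $K'_i(1)=K'_i(\Gamma)=1$.

\begin{lemma}\label{lem:gamma}
If $i\ge1$ and $K'_{i-1}(q)\le B$, then $K'_i(Bq)\le\Gamma K'_i(B)$.
\end{lemma}

\begin{proof}
Let $K=K'_i(B)$, and take $m$, $A$, $t\ge3$, and $n^*$ as in
Lemma~\ref{lem:doubling}. As there, the local rows weigh at most
$\nu_{i,t}(n-n^*+Km)$, and the short pieces of global rows weigh at most
$2\nu_{i-1,t}(n^*+m)$. Apply Lemma~\ref{lem:strips} to the matrix of global rows.
Summing over slabs, the long pieces outside heavy blocks weigh at most
$\nu_{i,t}(4Cm+Km)$. It remains to weigh the heavy blocks.

In each strip, the slabs of the heavy blocks and the gaps around them divide the
columns into fewer than $4C$ intervals. Group the rows of the strip by the set of
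intervals they meet. This gives at most $2q\cdot2^{4C}$ groups overall.

Consider a group of $g$ rows that meets exactly $p$ intervals, and let $X$ be its
restriction to a heavy block that it meets. The rows are global, so $p\ge2$. If $X$
has span 0, then $\wt{X}\le2kB$. Otherwise its span lies between 1 and $t-p+1$,
because all its rows meet the other $p-1$ intervals. In that case
$\wt{X}\le\nu_{i,t-p+1}(g+KB)$, where
$\nu_{i,t-p+1}\le2^{2-p}\nu_{i,t-1}\le(2/p)\nu_{i,t-1}$. In both cases
\[
\wt{X}\le(2/p)\,\nu_{i,t-1}\,g+\nu_{i,t}KB.
\]
The group meets at most $\min\{p,2C\}$ heavy blocks. Summing over these and over all
groups, the heavy blocks weigh at most
$2\nu_{i,t-1}n^*+4C\cdot2^{4C}\nu_{i,t}Km$. Adding the four contributions and
using~(\ref{eqn:nu}),
\[
\wt{A}\le\nu_{i,t}\left(n+(4C\cdot2^{4C}+4C+3)Km\right)\le\nu_{i,t}(n+\Gamma Km).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
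The proof of Lemma~\ref{lem:solve}, with $\Gamma$ in place of 2 and
Lemma~\ref{lem:gamma} in place of Lemma~\ref{lem:doubling}, shows that
$K'_i(\Gamma^\ell)\le\Gamma^j$ for $0\le\ell\le b_{i,j}$.

Let $A$ be a $Q$-free $n\times n$ matrix and $\alpha=\alpha(n)$. Pad $A$ to $m<2n$
columns, with $m$ a power of two. If $m<\Gamma^3$, then Lemma~\ref{lem:shrink} with
$2^h=m$ gives $\wt{A}=O(C^2n)$. Otherwise write $m=2^h\Gamma^\ell$ with
$24C\le h<32C$, and contract the slabs of width $2^h$ to obtain $A'$. Since
$\ell\le n\le b_{\alpha+1,3}$ and $\Gamma^{\ell+3}\le m$, we have
$\wt{A'}\le\nu_{\alpha+1,3k-1}(n+m)$. By Lemma~\ref{lem:shrink},
\[
\wt{A}\le6n\,\nu_{\alpha+1,3k-1}+O(C^2n)
=2^{O(k)}\binom{\alpha+3k-1}{3k-2}2^\alpha n.
\]
The binomial coefficient is at most $(e(2+\alpha/k))^{3k-2}$. Hence
$\wt{A}\le O(1+\alpha/k)^{3k-2}\,2^\alpha n$, which is the claimed bound.
\end{proof}

\section{Concluding Remarks}\label{sect:conclusion}

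The proof shows where each factor comes from. The base of $2^{\alpha(n)}$ is the
largest weight of a short piece, and the degree of the polynomial in $\alpha(n)$ is
governed by the number of times the span can drop. For fixed $\pi$ containing
$(3,1,2)$ or $(2,1,3)$, this polynomial is all that separates the upper bound from
the lower bound of~\cite{CPY24}. We do not know whether it can be removed. See
Geneson and Pettie~\cite{GP26} for the current state of the wider problem of
classifying patterns by their extremal functions.

\end{document}
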